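\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Blow-up at corners for the heat equation\\ with nonlinear boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study which boundary points can be blow-up points of the heat equation with a
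subcritical nonlinear flux. No solution blows up at a re-entrant corner, edge or
vertex. A convex planar corner or circular cone carries a self-similar
singularity whose blow-up profile has no logarithmic factor. The transition
occurs among $C^1$ boundaries, at the graph $x_n=-\mu|x'|/\log^2|x'|$ with an
explicit value of $\mu$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider the problem
\[
\begin{cases}
 \pa_tu=\Delta u&\text{in }\Omega\times(0,T),\\
 \pa_\nu u=f(u):=|u|^{q-1}u&\text{on }\pa\Omega\times(0,T),\\
 u(x,0)=u_0(x)&\text{in }\Omega,
\end{cases}
\tag{P}
\]
where $\Omega\subset\R^n$ ($n\geq2$) is a uniformly Lipschitz domain, bounded or not,
\[
 q>1,\qquad (n-2)q<n,\qquad u_0\in C(\overline\Omega)\cap L^\infty(\Omega).
\]
We write $x=(x',x_n)$ and $m=1/(2(q-1))$. Suppose that the maximal existence time
$T$ is finite. A point $x_0$ is a \emph{blow-up point} if $u$ is unbounded near
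$(x_0,T)$. Away from such points, $U(x)=\lim_{t\to T}u(x,t)$ is the
\emph{blow-up profile}. The behavior near $x_0$ is described by
\[
 w(y,s)=(T-t)^mu\big(x_0+(T-t)^{1/2}y,\,t\big),\qquad s=-\log(T-t).
\]

On a half line, Fila--Quittner \cite{FQ} found the solution $\Phi(x,T-t)$, where
\begin{equation}\label{phi0}
 \Phi(\xi,\Theta)=\Theta^{-m}\varphi_0(\Theta^{-1/2}\xi),\qquad
 \varphi_0(\xi)=\mathrm{const.}\int_0^\infty\tau^{2m-1}e^{-\tau^2-\xi\tau}d\tau .
\end{equation}
Here $\varphi_0''=\frac\xi2\varphi_0'+m\varphi_0$, and the positive constant is fixed
by $-\varphi_0'(0)=B^q$ with $B=\varphi_0(0)$. For positive solutions in smooth
domains, blow-up takes place on the boundary (Hu--Yin \cite{HY}), it is
nondegenerate (Hu \cite{Hu}), and its rate is $(T-t)^{-m}$ for all subcritical $q$
(Quittner \cite{Q}). In the half space, Chleb\'ik--Fila \cite{CF} proved that
$w\to\varphi_0(y_n)$. Harada \cite{H} obtained the next term for axially symmetric
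solutions: $w-\varphi_0$ either decays exponentially or behaves like $s^{-1}$ times
a neutral mode. In the latter case, and if $x'\cdot\nabla'u_0\leq0$, he showed that
\begin{equation}\label{log}
 U(x',0)\asymp\big(|\log|x'||\,/\,|x'|^2\big)^m\qquad(x'\to0).
\end{equation}

These results parallel those of Giga--Kohn \cite{GK1,GK3}, Filippas--Kohn \cite{FK}
and Herrero--Vel\'azquez \cite{HV} for
\[
 \pa_tu=\Delta u+|u|^{p-1}u.\tag{F}
\]
If the source in (F) has a coefficient $V(x)$, one asks whether blow-up can occur at
a zero or a singularity of $V$; see \cite{FT,GS}. In (P) the source lies on
$\pa\Omega$, so the shape of $\pa\Omega$ itself plays the part of a coefficient. This
is well understood for the linear Robin Laplacian. It has no discrete spectrum in a
cone with convex complement (Pankrashkin \cite{P}), and in a sector it has
discrete spectrum exactly when the angle is less than $\pi$ (see \cite{KP}). We know of no
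corresponding result for (P). The aim of this paper is to decide, from the shape of
$\pa\Omega$ near $x_0$, whether $x_0$ can be a blow-up point.

By a \emph{cone} we mean, up to a rotation, a set $K=\{x_n>g_0(x')\}$ with $g_0$
Lipschitz and positively homogeneous of degree one. We call $K$ \emph{re-entrant}
if $\R^n\setminus K$ is convex and $K$ is not a half space. Let $\Omega$ be given
near $x_0=0$ by $x_n>g(x')$, with $g$ Lipschitz. We say that $\Omega$ has the
\emph{tangent cone} $K$ at $x_0$ if $g(\lambda x')/\lambda\to g_0$ in
$W^{1,1}_{\loc}$ as $\lambda\to0$. Polyhedra, $C^1$ domains, convex bodies and their
exteriors have a tangent cone at every boundary point.

Our first theorem requires no sign, symmetry or monotonicity.

\begin{thm}\label{T1}
Let $u$ be a solution of {\rm(P)} with $T<\infty$, and let $\Omega$ have the tangent
cone $K$ at $x_0\in\pa\Omega$.
\begin{itemize}
\item[{\rm(I)}] If $K$ is re-entrant, then $x_0$ is not a blow-up point.
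\item[{\rm(II)}] If $K=\R^n_+$ and $x_0$ is a blow-up point, then $w(y,s)$ converges
locally uniformly to $\varphi_0(y_n)$ or to $-\varphi_0(y_n)$ as $s\to\infty$.
\end{itemize}
\end{thm}

In particular, outside an arbitrary convex body, solutions blow up only at points
where the body has a tangent plane. Convex corners behave in the opposite way. Put
$K_\alpha=\{x_n>|x'|\cot\alpha\}$.

\begin{thm}\label{T2}
Let $0<\alpha<\pi/2$ and let $\Omega$ coincide with $K_\alpha$ near the origin. Then
{\rm(P)} has a positive solution whose only blow-up point is the origin. For this
solution $w(\cdot,s)$ converges locally uniformly to a positive function $W$ which
vanishes at infinity, and
\[
 U(x)=|x|^{-1/(q-1)}\big(U_*(x/|x|)+o(1)\big)\qquad\text{as }x\to0\text{ in }\overline\Omega,
\]
where $U_*$ is positive and continuous on $\overline{K_\alpha}\cap S^{n-1}$.
\end{thm}

This formula holds up to the boundary, and the logarithm of \eqref{log} is absent.
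In the plane the two theorems settle every corner.

\begin{cor}
Let $\Omega\subset\R^2$ be a polygon and $q>1$. A vertex with interior angle
$\omega\in(0,2\pi)\setminus\{\pi\}$ is a blow-up point of some solution of {\rm(P)} if
and only if $\omega<\pi$.
\end{cor}

The third theorem locates the transition between flat and re-entrant points. Set
$I_1=\varphi_0''/(mB)$ and
\[
 J_0=\int_0^\infty I_1^2e^{-\xi^2/4}d\xi,\qquad
 J_1=\int_0^\infty|\varphi_0'|I_1e^{-\xi^2/4}d\xi,\qquad
 \mu_*=\frac{J_0^2}{8q(q-1)B^{q-2}J_1}\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)} .
\]

\begin{thm}\label{T3}
Let $\mu\in\R$ and let $\Omega$ coincide near the origin with the $C^1$ domain
\[
 x_n>g(x'):=-\mu|x'|/\log^2|x'| .
\]
\begin{itemize}
\item[{\rm(I)}] If $\mu>\mu_*$, then no solution of {\rm(P)} blows up at the origin.
\item[{\rm(II)}] If $\mu<\mu_*$ and $\Omega$ is invariant under $x'\mapsto-x'$, then
{\rm(P)} has a positive solution whose only blow-up point is the origin.
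\end{itemize}
\end{thm}

\begin{rem}
We do not decide the case $\mu=\mu_*$ or the uniqueness of $W$. For $n\geq3$ we do not
decide which other cones, besides $K_\alpha$, admit blow-up at the vertex.
\end{rem}

The proof has four steps. The first is a reduction to self-similar solutions on
$K$. It needs the rate $(T-t)^{-m}$ for sign-changing solutions in Lipschitz domains.
The corresponding rate for (F) was obtained in \cite{GMS,MTZ} from the Gaussian
energy. We use an exponentially weighted energy, which creates no boundary term.

The second step is the main one. We show that a re-entrant cone carries no bounded
self-similar solution. As in \cite{GK1} we start from a Pohozaev identity, but for
(P) its integrand has no sign. We construct the multiplier from $\varphi_0$ and the
projection onto the convex set $\R^n\setminus K$, and prove a Hardy type inequality
for the resulting quadratic form.

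In the third step we obtain $W$ as a blow-up limit of the solution with $u_0=1$ in
$K_\alpha$. We transplant it to $\Omega$ by a topological argument of the kind used
for (F) in \cite{BK,MZ}.

In the last step we follow the neutral modes as in \cite{FK,FL,H}. They obey a matrix
Riccati equation $\dot A\approx c_1A^2+c_2\mu s^{-2}\Id$, whose last term comes from
the boundary. The condition $4c_1c_2\mu_*=1$ is Kneser's oscillation threshold for
this equation.

Section \ref{S2} collects the tools and carries out the first step. Theorems \ref{T1},
\ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The
Appendix contains the proofs of the blow-up rate and of the nondegeneracy lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary}\label{S2}

We put $\gamma=4m+2-n$, so that subcriticality means $\gamma>0$. We fix a smooth
function $\eta_0:[0,\infty)\to[0,1]$ with $\eta_0=1$ on $[0,1]$ and $\eta_0=0$ on
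$[2,\infty)$.

\subsection{Solutions in Lipschitz domains}

By assumption there are $L,r_0>0$ such that, in each ball of radius $r_0$ centered on
$\pa\Omega$, the set $\Omega$ is a rotated epigraph with Lipschitz constant $L$. For
a cone $r_0=\infty$. A solution is a continuous weak solution which is bounded for
$t\leq T'$, for each $T'<T$. Problem (P) is invariant under
$u\mapsto\lambda^{2m}u(\lambda x,\lambda^2t)$. We use three standard facts.

\medskip
(S1) The Neumann heat kernel $G$ has mass one and satisfies
$0<G(x,\xi,t)\leq Ct^{-n/2}e^{-|x-\xi|^2/Ct}$ for $t\leq r_0^2$, with $C=C(n,L)$
(\cite{D,GSC}). Solutions satisfy
\begin{equation}\label{rep}
 u(x,t)=\int_\Omega G(x,\xi,t-t')u(\xi,t')d\xi
 +\int_{t'}^t\!\int_{\pa\Omega}G(x,\xi,t-\tau)f(u(\xi,\tau))\,dS\,d\tau .
\end{equation}
This gives local well-posedness, the comparison principle, and continuation as long as
$u$ stays bounded.

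(S2) The local $L^\infty$ and H\"older estimates hold up to the boundary (flatten,
reflect, and use \cite[Chapter III]{LSU}). Hence uniformly bounded solutions, in
domains with the same $L$ and $r_0$, subconverge locally uniformly. The limit solves
(P) in the limit domain, with $f$ multiplied by a bounded factor. This factor is $1$
if the gradients of the boundary graphs converge in $L^1_{\loc}$.

(S3) The weighted energy identities used below hold. Indeed, after $f$ is truncated
outside the range of $u$, the equation is the gradient flow of a semiconvex functional
with an $L^2$ forcing term, and \cite[Th\'eor\`eme 3.6]{Br} applies. For a bounded
solution, away from the initial time, the $L^2$ norms of $\nabla u(t)$ on unit balls
and of $\pa_tu$ on unit cylinders are therefore uniformly bounded. The bound for
$\nabla u(t)$ holds up to the initial time if $u_0$ is Lipschitz. Caccioppoli's
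inequality for difference quotients in $t$ bounds $\nabla\pa_tu$ on unit cylinders.

\medskip
The next two statements are proved in the Appendix. In them $T$ need not be the
maximal existence time.

\begin{pro}\label{rate}
Let $u$ be a solution on $[0,T)$ with $T\leq r_0^2$ and $|u|\leq M_0T^{-m}$ for
$t\leq T/2$. Then there is $M=M(n,q,L,M_0)$ such that
\begin{equation}\label{typeI}
 |u(x,t)|\leq M(T-t)^{-m}.
\end{equation}
\end{pro}

\begin{lem}\label{nondeg}
For each $M$ there are $\ep_*>0$ and $C_*\geq1$, depending also on $n,q,L$, with the
following property. Let $u$ be a solution on $[t_0,t_1)$ which satisfies \eqref{typeI},
where $t_1\leq T\leq t_0+r_0^2$. Put
\[
 \cM_b(t)=\sup_{x\in\Omega}\,(T-t)^m|u(x,t)|\,e^{-|x-b|/\sqrt{T-t}} .
\]
If $\cM_b(t_0)\leq\ep_*$, then for $t_0\leq t<t_1$
\[
 \cM_b(t)\leq C_*\cM_b(t_0),\qquad
 |u(x,t)|\leq C_*(T-t_0)^{-m}\quad\text{if }|x-b|\leq\tfrac12\sqrt{T-t_0}.
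\]
\end{lem}

Thus every blow-up solution satisfies \eqref{typeI}. By \eqref{rep}, its blow-up
points lie on $\pa\Omega$.

\subsection{Blow-up limits}

Let $K$ be a cone, $\rho=e^{-|y|^2/4}$ and $\jy=(1+|y|^2)^{1/2}$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2_\rho(K)$,
and $\|\cdot\|_1$ for the norm of $H^1_\rho(K)$. Integrating $\dv(y\rho v^2)$,
$\pa_n(\rho v^2)$ and $\pa_n(\jy\rho v^2)$ over $K$, we get
\begin{equation}\label{trace}
 \|\jy v\|\leq C\|v\|_1,\qquad
 \int_{\pa K}v^2\rho\leq C\|v\|\,\|v\|_1,\qquad
 \int_{\pa K}\jy v^2\rho\leq C\|v\|_1^2 .
\end{equation}
The rescaled equation on $K$ is
\begin{equation}\label{w}
 \pa_sw=\Delta w-\tfrac y2\cdot\nabla w-mw\quad\text{in }K,\qquad
 \pa_\nu w=f(w)\quad\text{on }\pa K .
\end{equation}
A bounded stationary solution $W$ of \eqref{w} is called a \emph{self-similar state}.
It generates the solution $u_W(x,t)=(-t)^{-m}W(x/\sqrt{-t})$ of (P) for $t<0$. By
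\eqref{trace}, the form
\[
 \mathfrak a_W(v,\phi)=\int_K(\nabla v\cdot\nabla\phi+mv\phi)\rho-\int_{\pa K}f'(W)v\phi\rho
\]
defines a self-adjoint operator which is bounded below and has compact resolvent. When
we linearize at $W$, we write
\[
 f(w)-f(W)=(f'(W)+\vartheta)(w-W),\qquad
 \vartheta=\int_0^1f'(W+\tau(w-W))\,d\tau-f'(W).
\]
Finally, $E_K(w)=\frac12\int_K(|\nabla w|^2+mw^2)\rho-\frac1{q+1}\int_{\pa K}|w|^{q+1}\rho$
is the Giga--Kohn energy.

\begin{lem}\label{limit}
Let $x_0$ be a blow-up point at which $\Omega$ has the tangent cone $K$. For any
$s_j\to\infty$, the functions $w(y,s_j+s)$ subconverge locally uniformly to a bounded
solution $\bar w$ of \eqref{w} on $K\times\R$. As $s\to\pm\infty$, $\bar w(s)$
subconverges to nonzero self-similar states $W_\pm$. If $E_K(W_+)=E_K(W_-)$, then
$\bar w$ is stationary.
\end{lem}

\begin{proof}
The limit exists by \eqref{typeI} and (S2). Lemma \ref{nondeg} gives
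$\sup_y|w(y,s)|e^{-|y|}\geq\ep_*$ for large $s$. Since $|w|\leq M$, this bound passes
to locally uniform limits. On the cone we have
\[
 \frac d{ds}E_K(\bar w)=-\|\pa_s\bar w\|^2,\qquad
 \frac12\frac d{ds}\|\bar w\|^2=-2E_K(\bar w)+\frac{q-1}{q+1}\int_{\pa K}|\bar w|^{q+1}\rho .
\]
The second identity, integrated over unit intervals, shows that the monotone function
$E_K(\bar w)$ is bounded. Hence $\int_\R\|\pa_s\bar w\|^2ds<\infty$, and the limits
$W_\pm$ are stationary. The same identity gives $E_K(\bar w(s))\to E_K(W_\pm)$, and the
last assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar states on re-entrant cones}\label{S3}

This section is devoted to the following Liouville theorem. For the half space, compare
\cite[Theorem 3.1]{CF}. The proof uses only $\gamma\geq0$, so it also covers
$q=n/(n-2)$.

\begin{pro}\label{Liou}
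On a re-entrant cone the only self-similar state is $0$. On $\R^n_+$ the only
self-similar states are $0$ and $\pm\varphi_0(y_n)$.
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Part (I) follows from Lemma \ref{limit} and Proposition \ref{Liou}. In part (II) each
of $W_\pm$ is $\varphi_0$ or $-\varphi_0$, and these have the same energy. So every
limit $\bar w$ equals $\varphi_0$ or $-\varphi_0$. The sign is independent of the
sequence because $w(0,s)$ is continuous.
\end{proof}

\subsection{A Pohozaev identity}

Let $\R^n\setminus K$ be convex. For $y\in K$ let $p=p(y)$ be the nearest point of
$\R^n\setminus K$, and set
\[
 z=y-p,\qquad d=|z|,\qquad e=z/d,\qquad \kappa=\dv z-1 .
\]
The maps $p$ and $z$ are $1$-Lipschitz, and $p\cdot z=0$. The function $d$ is convex,
with $\nabla d=e$, and $\nabla|p|^2=2p$. Hence $\kappa=d\Delta d\in[0,n-1]$ a.e. We use
two functions of $d$,
\[
 \beta=-\frac{\varphi_0'(d)}{\varphi_0(d)}>0,\qquad
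 \chi=\frac{\varphi_0''(d)}{m\varphi_0(d)}>0 .
\]
The equation for $\varphi_0$ gives
\begin{equation}\label{ode}
 d\beta=2m(1-\chi),\qquad \beta'=\beta^2-m\chi,\qquad
 \omega:=\Big(1-\frac{d^2}2\Big)\chi+d\chi'=2\chi-1-2m(1-\chi)^2 .
\end{equation}
In particular $\chi\leq1$ and $\chi(0)=1$. Now define
\[
 c=\frac1{2(q+1)}=\frac m{4m+1},\qquad H=c(2\gamma+|p|^2),\qquad\psi=2m-\chi H .
\]
We have
\begin{equation}\label{H}
 2m-H=2c\,(n-1-|p|^2/2),
\end{equation}
and
\begin{equation}\label{a}
 a:=\psi+1-\frac n2+\frac{|y|^2}4=\frac{1+2d\beta}{4m}H+\frac{d^2}4
 \geq\max\Big\{\frac{d^2}4,\ \frac{c|y|^2}{4m}\Big\}.
\end{equation}
The quadratic form of interest is
\[
 \mathcal Q(w)=\int_K\mathcal F(w)\rho,\qquad
 \mathcal F(w)=a|\nabla w|^2+(my+\nabla\psi)\cdot w\nabla w+m\psi w^2 .
\]
Its coefficients grow at most polynomially.

\begin{lem}\label{Poh}
Every self-similar state $W$ satisfies $\mathcal Q(W)=0$.
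\end{lem}

\begin{proof}
We have $\pa_tu_W=(-t)^{-m-1}(mW+\frac12y\cdot\nabla W)$. By (S3), the
$H^1(K\cap B_R)$ norms of $W$ and $y\cdot\nabla W$ are finite and grow at most
polynomially in $R$. So we may test the equation with $(y\cdot\nabla W+\psi W)\rho$.
Integration by parts along rays gives
\begin{gather*}
 \int_K\nabla W\cdot\nabla(y\cdot\nabla W)\rho
 =\int_K\Big(1-\frac n2+\frac{|y|^2}4\Big)|\nabla W|^2\rho,\\
 \int_{\pa K}f(W)(y\cdot\nabla W)\rho
 =-2c\int_{\pa K}\Big(n-1-\frac{|y|^2}2\Big)|W|^{q+1}\rho .
\end{gather*}
The vertex contributes nothing, because $y\cdot\nabla[\eta_0(|y|/\ep)]$ is bounded and
its support shrinks to a point. On $\pa K$ we have $\chi=1$ and $p=y$. By \eqref{H}, the
last integral therefore cancels $\int_{\pa K}\psi|W|^{q+1}\rho$. The interior terms add
up to $\mathcal Q(W)$.
\end{proof}

\subsection{A Hardy type inequality}

\begin{lem}\label{Hardy}
Let $\ep_0=\min\{cm,\,c(1-4c)\}/(n-1)>0$. For every $w\in C_c^\infty(\R^n)$,
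\[
 \mathcal Q(w)\geq\ep_0\int_K\kappa\chi^2w^2\rho .
\]
If $K$ is a half space, then $\mathcal Q(w)=\int_Ka|\nabla w+\beta we|^2\rho$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to products of cones.} The set $\R^n\setminus K$ is a decreasing
intersection of convex polyhedral cones, and the projections onto these converge
locally uniformly to $p$. Thus the coefficients of $\mathcal F$ converge pointwise in
$K$ and are locally uniformly bounded, while the functions $\kappa$ converge weakly-$*$.
We may therefore assume that $\R^n\setminus K$ is polyhedral.

Up to a null set, $K$ is then the disjoint union of the orthogonal products
$F\times N_F$, where $F$ is a proper face and $N_F$ is its normal cone. On such a
piece $p$ and $z$ are the two components of $y$, and $\kappa=\dim N_F-1$ is a constant
integer. Since $F$ and $N_F$ are cones, $p$ and $z$ are tangent to the boundary of the
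piece. Hence $\dv(\rho w^2(h_1p+h_2z))$ has integral zero \emph{on each piece}, for any
locally Lipschitz $h_1,h_2$.

\emph{Step 2: completing the square.} Define $Z$ by $2Z=2a\beta e-my-\nabla\psi$. We have
$\nabla\psi=-2c\chi p-H\chi'e$ and $2m\chi'=-\beta-d\beta'$. With \eqref{ode} and
\eqref{a} this gives
\[
 Z=\zeta_1p+\zeta_2z,\qquad \zeta_1=c\chi-\frac m2,\qquad
 \zeta_2=\frac H{4m}(\beta^2+m\chi)-\frac{m\chi}2 .
\]
Since $\dv p=n-1-\kappa$ and $\dv z=1+\kappa$,
\[
 \mathcal F(w)+\rho^{-1}\dv(\rho w^2Z)
 =a|\nabla w+\beta we|^2+\big(V+\kappa(\zeta_2-\zeta_1)\big)w^2,
\]
where, with $\pa_d$ taken at fixed $H$,
\[
 V=m\psi-a\beta^2+\zeta_1\Big(n-1-\frac{|p|^2}2\Big)
 +\zeta_2\Big(1-\frac{d^2}2\Big)+d\,\pa_d\zeta_2 .
\]
We claim that $V=0$. By \eqref{H}, its third term is
$(\frac\chi2-m-\frac14)(2m-H)$, so $V$ is affine in $H$. By \eqref{ode}, the constant
term and the coefficient of $H$ are
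\begin{gather*}
 2m^2-m^2(1-\chi)^2+2m\Big(\frac\chi2-m-\frac14\Big)-\frac m2\omega=0,\\
 -m\chi-\Big(\frac\chi2-m-\frac14\Big)+\frac\omega4-\frac m2(1-\chi)^2-m\chi(1-\chi)=0 .
\end{gather*}
This proves the claim, and also the identity for the half space, where $\kappa=0$.

For a second field $Y$ put $\mathcal DY=\dv Y-(\frac y2+2\beta e)\cdot Y$. Then
\begin{gather*}
 \mathcal F(w)+\rho^{-1}\dv\big(\rho w^2(Z+Y)\big)
 =a\Big|\nabla w+\beta we+\frac{wY}a\Big|^2+\mathcal Rw^2,\\
 \mathcal R=\kappa(\zeta_2-\zeta_1)+\mathcal DY-\frac{|Y|^2}a .
\end{gather*}

\emph{Step 3: choice of $Y$.} From \eqref{ode} and \eqref{H},
\begin{gather*}
 \zeta_2-\zeta_1\geq\frac{H\chi}4+\frac m2(1-\chi)-c\chi,\\
 \mathcal D(\chi z)=(\kappa+2)\chi-1-2m(1-\chi^2),\qquad
 \mathcal D(\chi p)=\Big(4m+1-\kappa-\frac H{2c}\Big)\chi .
\end{gather*}
On a piece with $\kappa=0$ take $Y=0$, so that $\mathcal R=0$.

On a piece with $\kappa=1$ take $Y=\frac c2\chi(p+z)$. Then $|Y|^2/a\leq cm\chi^2$ by
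\eqref{a}. The terms containing $H$ cancel, and $m=c(4m+1)$ gives
\[
 \mathcal R\geq\frac m2(1-\chi)-c\chi
 +\frac c2\big((4m+3)\chi-1-2m(1-\chi^2)\big)-cm\chi^2=cm .
\]

On a piece with $\kappa\geq2$ take $Y=c\chi z$. Then $|Y|^2/a\leq4c^2\chi^2$, and
\begin{align*}
 \mathcal R&\geq\frac{\kappa m}2(1-\chi)+c\big(2\chi-1-2m(1-\chi^2)\big)-4c^2\chi^2\\
 &=(1-\chi)\Big[\frac{\kappa m}2-c(1-\chi)-2cm(1+\chi)\Big]+c(1-4c)\chi^2 .
\end{align*}
The bracket is at least $m-c-4cm=0$.

Thus $\mathcal R\geq\ep_0\kappa\chi^2$ in every case. We integrate over each piece and sum.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{Liou}}]
By density, Lemma \ref{Hardy} applies to a self-similar state $W$. On the half space,
Lemma \ref{Poh} gives $\nabla(W/\varphi_0)=0$, and the boundary condition leaves only
$0$ and $\pm\varphi_0$.

Let $K$ be re-entrant. If $\kappa=0$ a.e., then $d$ is harmonic in $K$ and
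$2|D^2d|^2=\Delta|\nabla d|^2=0$. Then $d$ is affine and $K$ is a half space, which is
excluded. So $\kappa>0$ on a set of positive measure. By Lemmas \ref{Poh} and
\ref{Hardy}, $W$ vanishes a.e.\ on this set. As $W$ is analytic in $K$, we get $W\equiv0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spatial singularities at convex corners}\label{S4}

In this section $K=K_\alpha$ with $0<\alpha<\pi/2$. Theorem \ref{T2} rests on the
following proposition, which is proved in the subsection below.

\begin{pro}\label{exist}
There is a positive self-similar state $W$ on $\overline K$ with $W(y)\to0$ as
$|y|\to\infty$.
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
\emph{Step 1: setting.} Fix $\lambda>0$ which is not an eigenvalue of $\mathfrak a_W$.
Let $P$ be the spectral projection for the eigenvalues below $\lambda$. It has finite
rank, and $P\neq0$ since $\mathfrak a_W(W,W)<0$. For some $\sigma>0$, the quantity
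$\mathfrak a_W(v,v)-\lambda\|v\|^2$ is at most $-\sigma\|v\|_1^2$ on the range of $P$
and at least $\sigma\|v\|_1^2$ on its kernel. By approximating the eigenfunctions, we
choose a space $\mathcal V\subset C_c^\infty(\overline K)$, of dimension
$\operatorname{rank}P$, on which $\|(1-P)\xi\|\leq\frac12\|P\xi\|$.

We shall choose, in this order, a small $\delta$, a large $\varrho$, a small $\ep$ and a
large $R$. Let $\ep_*,C_*$ correspond to $M=\|W\|_\infty+1$, and put
$\delta_1=\min\{\ep_*,\delta/2C_*\}$. We take $\varrho$ such that
$Me^{-\varrho}\leq\delta_1$ and $W\leq\delta_1/2$ for $|y|\geq\varrho$. After a dilation
we have $r_0\geq1$ and $\Omega\cap B_{4R}=K\cap B_{4R}$. We solve (P) from $t=-1$ with
\[
 u(x,-1)=\eta_0(|x|/2R)W(x)+\xi(x),\qquad
 \xi\in\mathcal B:=\{\xi\in\mathcal V;\ \|P\xi\|^2-\|(1-P)\xi\|^2\leq\ep^2\}.
\]
The set $\mathcal B$ is an ellipsoid, on which $\|\xi\|_\infty\leq C\ep$ and
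$\|(1-P)\xi\|\leq\ep$. For small $\ep$ the data are nonnegative. Define $w$ with $T=0$
and $x_0=0$, and put
\[
 v=e^{\lambda s}\eta_0(e^{-s/2}|y|/R)(w-W),\qquad v_1=Pv,\qquad v_2=v-v_1,\qquad
 \Psi=\|v_1\|^2-\|v_2\|^2 .
\]
For large $R$ we have $v(0)=\xi$. Consider an interval $[0,s_1]$ on which
\begin{equation}\label{boot}
 \Psi\leq\ep^2,\qquad |w-W|\leq\delta\ \text{ for }|y|\leq3\varrho,\qquad
 |w|\leq\delta\ \text{ for }|y|\geq2\varrho .
\end{equation}

\emph{Step 2: only the first condition in \eqref{boot} can fail.} The cut-off is radial,
so it does not affect the boundary condition. After one integration by parts in the
cut-off terms,
\[
 (\pa_sv,\phi)+\mathfrak a_W(v,\phi)-\lambda(v,\phi)
 =\int_{\pa K}\vartheta v\phi\rho+O\big(e^{\lambda s-R^2e^s/16}\big)\|\phi\|_1 .
\]
On the support of $v$ we have $|w-W|\leq2\delta$. Given $\theta>0$, the right-hand side
is therefore at most $\theta(\|v\|_1+\ep)\|\phi\|_1$ in absolute value, if $\delta$ is
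small and $R$ is large. Take $\phi=v_1$ and $\phi=v_2$, and use
$\|v_1\|_1^2\leq C(\ep^2+\|v_2\|^2)$. For small $\theta$ we obtain
\begin{equation}\label{exit}
 \Psi'\geq\sigma\|v\|^2-\tfrac\sigma2\ep^2,\qquad
 (\|v_2\|^2)'\leq-\sigma\|v_2\|^2+\tfrac\sigma2\ep^2 .
\end{equation}
Hence $\|v_2\|\leq\ep$ and $\|v\|\leq2\ep$. By the local $L^\infty$ estimate,
$|w-W|\leq C_\varrho\ep\leq\delta_1/2$ for $|y|\leq3\varrho$.

Now let $e^{s/2}|x|\geq2\varrho$, and put $s'=\max\{0,2\log(2\varrho/|x|)\}\leq s$. At
time $s'$ we have $|w|\leq\delta_1$ within distance $\varrho$ of $e^{s'/2}x$. So
\begin{equation}\label{out}
 \cM_x(-e^{-s'})\leq\delta_1 .
\end{equation}
Lemma \ref{nondeg} gives $|w(e^{s/2}x,s)|\leq\delta/2$. Thus the last two conditions in
\eqref{boot} hold with $\delta/2$ in place of $\delta$.

\emph{Step 3: shooting.} Suppose that, for every $\xi\in\mathcal B$, the function $\Psi$
reaches $\ep^2$ at a first time $s(\xi)<\infty$. By \eqref{exit} it crosses this level
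transversally, so $s(\xi)$ is continuous. The map $\xi\mapsto v_1(s(\xi))$ is then
continuous, never zero, and equal to the isomorphism $P|_{\mathcal V}$ on
$\pa\mathcal B$. This contradicts Brouwer's theorem. Hence \eqref{boot} holds for all
$s\geq0$, for some $\xi$.

\emph{Step 4: the profile.} For this $\xi$, the bound $\|v\|\leq2\ep$ and (S2) give
$w\to W$ locally uniformly, so the origin is a blow-up point. By \eqref{out} and Lemma
\ref{nondeg} there is no other, and $u\leq C|x|^{-2m}$ near the origin. By (S2), the
functions $r^{2m}u(rx,r^2t)$ are equicontinuous on $\{|x|=1\}\times[-1,0)$ for small
$r$. As $r\to0$ they converge to $u_W$ for each $t<0$, and hence uniformly up to $t=0$.
This gives the formula for $U$ with $U_*=u_W(\cdot,0)$. Finally \eqref{rep} shows that
$U_*(x)\geq\int_KG(x,y,1)W(y)dy>0$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

\begin{lem}\label{mono}
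Let $h(r,t)\geq0$ be bounded, continuous and nonincreasing in $r$. Then the restriction of
\[
 v(x,t)=\int_0^t\!\int_{\pa K}G(x,\xi,t-\tau)h(|\xi|,\tau)\,dS\,d\tau
\]
to $\pa K$ is a nonincreasing function of $|x|$.
\end{lem}

\begin{proof}
By approximation we may assume that $h$ is smooth and vanishes for large $r$ and for
small $t$. Then $v$ is axially symmetric and smooth away from the vertex. On a finite time
interval, $\nabla v\to0$ at infinity. By continuity at the vertex and rescaled Schauder
estimates, $|\nabla v|=o(|x|^{-1})$ as $x\to0$.

Let $\Gamma_0$ be the radial harmonic function with $\Gamma_0'=|x|^{1-n}$. For $\ep>0$
put $v_\ep=v-\ep\Gamma_0$ and
\[
 V_1=\pa_nv_\ep,\qquad V_2=\sin\alpha\,\pa_{|x'|}v_\ep+\cos\alpha\,V_1 .
\]
On $\pa K$, $V_2$ is the derivative of $v_\ep$ along the rays. Since $\cos\alpha>0$, both
functions are negative near the vertex and at $t=0$. The function $V_1$ is caloric, and
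\begin{gather*}
 (\pa_t-\Delta)V_2=-\frac{n-2}{|x'|^2}(V_2-\cos\alpha\,V_1)\ \text{ for }x'\neq0,\qquad
 V_2=\cos\alpha\,V_1\ \text{ for }x'=0,\\
 V_1=\cos\alpha\,V_2-\sin\alpha\,h,\qquad \pa_\nu V_2=\pa_rh\leq0\qquad\text{on }\pa K .
\end{gather*}
Suppose that $\ell=\sup\max\{V_1,V_2\}>0$. The maximum principle gives
$V_1\leq\ell\cos\alpha$. So $V_2$ takes the value $\ell$ at a first time, at a point off
the axis, and it is subcaloric near that point. This contradicts the strong maximum
principle or Hopf's lemma. Hence $V_2\leq0$, and we let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{exist}}]
The distance $d=x_n\sin\alpha-|x'|\cos\alpha$ to $\pa K$ is concave, and $-\Delta d$ is a
nonzero positive measure in $K$. Hence $\Phi(d,t_1-t)$ is a subsolution of (P) in $K$.
Comparing with it for large $t_1$, we see that the solution with $u_0=1$ blows up. This
solution is the increasing limit of the Picard iterates of \eqref{rep}. By Lemma
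\ref{mono} its boundary values are a nonincreasing function of $|x|$. So the vertex is a
blow-up point.

Lemma \ref{limit} now gives a nonzero self-similar state $W\geq0$ with the same
monotonicity. It is positive by \eqref{rep}. Let $\ell$ be its limit at infinity along
$\pa K$, and suppose that $\ell>0$. Then every point of $\pa K\setminus\{0\}$ is a
blow-up point of $u_W$. Theorem \ref{T1}\,(II) gives $\ell=B$, so $W\geq B$ on $\pa K$.
On the other hand, we test the equation of $W$ with $\varphi_0(d)\rho$. Using
$y\cdot\nabla d=d$ and the equation of $\varphi_0$, we get
\[
 B\int_{\pa K}W^q\rho=B^q\int_{\pa K}W\rho+\int_K\varphi_0'(d)W\rho\,(-\Delta d)
 <B^q\int_{\pa K}W\rho .
\]
This is a contradiction, so $\ell=0$.

Letting $t'\to-\infty$ in \eqref{rep}, we obtain
\[
 W(y)=\int_{-\infty}^{-1}\int_{\pa K}G(y,\xi,-1-\tau)u_W(\xi,\tau)^q\,dS\,d\tau .
\]
The inner integral is at most $C(-1-\tau)^{-1/2}(-\tau)^{-m-1/2}$. For each $\tau$ it
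tends to zero as $|y|\to\infty$, because $\ell=0$. Dominated convergence gives $W(y)\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics of the neutral modes}\label{S5}

Let $\Omega$ and $g$ be as in Theorem \ref{T3}. In this section norms are taken on
$K=\R^n_+$, and $\mathfrak a=\mathfrak a_{\varphi_0}$. We use the following result from
\cite[Section 2.1]{H}. The nonpositive eigenvalues of $\mathfrak a$ are $-1$, $-1/2$ and
$0$. Their eigenfunctions are $h(y')I_1(y_n)$, where $h$ is respectively constant,
linear, or of the form
\[
 h_A(y')=y'\cdot Ay'-2\tr A
\]
with $A$ a symmetric $(n-1)\times(n-1)$ matrix. Note that $I_1(0)=1$.

We flatten the boundary by $\tilde u(x,t)=u(x',x_n+g(x'),t)$. For $b\in\R^{n-1}$ we put
\[
 w_b(y,s)=e^{-ms}\tilde u\big((b,0)+e^{-s/2}y,\,T-e^{-s}\big),\qquad
 v=\eta\,(w_b-\varphi_0),\qquad\eta=\eta_0(|y|/s).
\]
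We split $v=v_{\sf u}+h_{A(s)}I_1+v_{\sf s}$ according to the negative, zero and positive
eigenvalues, and set
\[
 X=\|v_{\sf u}\|,\qquad Z=\|v_{\sf s}\|,\qquad
 \cN^2=|A|^2+\hat s^{-2},\qquad\hat s=\min\{s,\,2|\log|b||\},
\]
where $|A|^2=\tr A^2$. If $b=0$, then $\hat s=s$. We work under the following hypothesis.
\begin{itemize}
\item[(H)] $s_0\geq1/\delta$ and $|b|\leq s_0e^{-s_0/2}$. For all $s\geq s_0$, both $|w_b|$
and the $L^2$ norms of $\nabla w_b$ on unit balls are at most $M$ in $\{|y|\leq2s\}$, and
$|w_b-\varphi_0|\leq\delta$ for $|y|\leq1/\delta$.
\end{itemize}
Below, $o(1)$ denotes a quantity which tends to zero with $\delta$, uniformly in $b$ and
$s\geq s_0$, for fixed $M$ and $\mu$. Define
\[
 c_1=\frac{4q(q-1)B^{q-2}}{J_0},\qquad
 c_2=\frac{J_1}{2J_0}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)},\qquad
 \text{so that }4c_1c_2\mu_*=1 .
\]

\begin{pro}\label{red}
There is $\sigma>0$ such that, under {\rm(H)} and for $s\geq s_0$,
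\begin{equation}\label{slave}
 X^2\leq o(1)(\cN^2+Z^2),\qquad Z(s)^2\leq o(1)\cN(s)^2+e^{-\sigma(s-s_0)}Z(s_0)^2 .
\end{equation}
Assume moreover that $Z\leq\delta\cN$ on $[s_0,\infty)$. Then
$|A(\tau)-A(s)|=o(1)\cN(s)$ for $s_0\leq s\leq\tau\leq s+1$. If also $s\geq s_0+1$ and
$e^{s/2}|b|\leq1$, then
\begin{equation}\label{Ric}
 A(s+1)-A(s)=c_1A(s)^2+\frac{c_2\mu}{s^2}\Id+o(1)\big(|A(s)|^2+s^{-2}\big)
 +O\Big(\frac{e^{s/2}|b|}{s^2}\Big).
\end{equation}
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{T3}\,(I)]
Suppose that the origin is a blow-up point. By Theorem \ref{T1}\,(II) we may assume that
$w\to\varphi_0$, after changing the sign of $u$ if necessary. For each $\delta$,
hypothesis (H) holds with $b=0$ and large $s_0$. Since $\cN\geq1/s$, \eqref{slave} gives
$Z/\cN\to0$. So \eqref{Ric} holds with $o(1)\to0$ as $s\to\infty$.

Put $\ell(s)=\tr A(s)/(n-1)$, and note that $\tr A^2\geq(n-1)\ell^2$. Since $\mu>\mu_*$,
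there are $c_1',c_2'>0$ with $4c_1'c_2'>1$ such that
\[
 \ell(s+1)-\ell(s)\geq c_1'\ell(s)^2+c_2's^{-2}
\]
for large $s$. As $\ell(s)\to0$, this forces $\ell(s)<0$. But $k(s)=s\ell(s)$ satisfies
\[
 k(s+1)-k(s)\geq\frac{k+c_1'k^2+c_2'}s\geq\frac1s\Big(c_2'-\frac1{4c_1'}\Big),
\]
so $k(s+j)\to+\infty$ as $j\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}\,(II)]
Let $\lambda$ be the larger root of $c_1\lambda^2-\lambda+c_2\mu=0$. Since $\mu<\mu_*$, it
is real and $2c_1\lambda>1$. Fix a small $r_1$. For large $j$, let $u$ be the solution with
\[
 \tilde u(x,0)=\eta_0(|x|/r_1)\,\Phi\Big(x_n,\ e^{-j}+\frac{\lambda|x'|^2}{mBj}\Big),
\]
the data being zero outside the chart. It is positive and even in $x'$. We show that it
blows up only at the origin. In this proof $o(1)$ refers to $j\to\infty$.

\emph{Step 1: the blow-up time.} Let $u_j(x,t)=e^{-mj}u(e^{-j/2}x,e^{-j}t)$, with maximal
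existence time $T_j$. The initial data of $u_j$ are uniformly Lipschitz. Their translates
subconverge either to zero, or to $\Phi(x_n,\Theta)$ on a half space with a constant
$\Theta\geq1$. By (S2) and uniqueness, as long as $u_j$ stays uniformly bounded, its
translates subconverge to $0$ or to $\Phi(x_n,\Theta-t)$.

Fix $t_1<1$, and apply this up to the first time at which $\|u_j\|_\infty$ would reach
$B(1-t_1)^{-m}+1$. We find that $T_j>t_1$ and that $u_j$ stays below this level on
$[0,t_1]$, for large $j$. Proposition \ref{rate} with $T=\min\{T_j,3/2\}$ gives
\eqref{typeI} with $M$ independent of $j$. Since $u_j(0,t)\to B(1-t)^{-m}$ for $t<1$, it
follows that $T_j\to1$. From now on $T=e^{-j}T_j$ and $s_0=-\log T=j+o(1)$.

\emph{Step 2: hypothesis {\rm(H)}.} By Lemma \ref{nondeg} at $t=0$, $u_j$ is bounded
outside a set $\{|x'|\leq C\sqrt j,\ x_n\leq C\}$. So $u$ has blow-up points, and each
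has the form $(b,g(b))$ with $|b|\leq C\sqrt j\,e^{-j/2}$. Fix any one of them. We claim
that $w_b(\cdot,s_j)\to\varphi_0$ locally uniformly, for any choice of $s_j\geq s_0$.

If $s_j-s_0\to\infty$, then $w_b(\cdot,s_j+\cdot)$ subconverges to a bounded nonnegative
solution of \eqref{w} on $\R^n_+\times\R$, with $\sup_y\bar we^{-|y|}\geq\ep_*$. By the
proofs of Lemma \ref{limit} and Theorem \ref{T1}\,(II), this solution is $\varphi_0$. If
$s_j-s_0$ is bounded, then $u_j$, centered at the blow-up point, subconverges to
$\Phi(x_n,\Theta-t)$. Lemma \ref{nondeg} gives $B(1-t)^m(\Theta-t)^{-m}\geq\ep_*$ for all
$t<1$, so $\Theta=1$. This proves the claim. With (S3), it shows that (H) holds with
$\delta=o(1)$.

\emph{Step 3: the initial modes.} For $|y|\leq2s_0$ we have
$w_b(y,s_0)=\Phi(y_n,\Theta_j(y'))$, where
\[
 \Theta_j(y')=T_j^{-1}+\frac\lambda{mBj}\,|y'+e^{s_0/2}b|^2 .
\]
Write $h:=mB(1-\Theta_j)=-\frac\lambda jh_{\Id}+h_0$ with $h_0$ affine, and let $|h|$ be
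the norm of the coefficients of $h$. Then $|h|\geq1/(Cj)$, and $|h|\to0$ by Step 2. Since
$\pa_\Theta\Phi(\cdot,1)=-mBI_1$, we have $v(s_0)=hI_1+O(|h|^2)$ in $L^2_\rho$. The first
inequality in \eqref{slave} gives $|h_0|=o(|h|)$, that is, $|h_0|=o(1/j)$. Therefore
\[
 e^{s_0/2}b=o(1),\qquad s_0A(s_0)=-\lambda\Id+o(1),\qquad Z(s_0)=O(s_0^{-2}).
\]
By \eqref{slave}, $X+Z=o(1)\cN$ on $[s_0,\infty)$. So all of Proposition \ref{red} applies.

\emph{Step 4: $b=0$.} Put $D(s)=sA(s)+\lambda\Id$, so that $D(s_0+1)=o(1)$. As long as
$|D|\leq1$ and $e^{s/2}|b|\leq1$, \eqref{Ric} reads
\begin{equation}\label{D}
 D(s+1)-D(s)=\frac1s\Big\{-(2c_1\lambda-1)D+c_1D^2+o(1)+O(e^{s/2}|b|)\Big\}.
\end{equation}
The linear term is contracting, and the contributions of the last term sum to
$O(1/s_0)$. Hence $D(s)=o(1)$ for all $s\in s_0+\N$ with $e^{s/2}|b|\leq1$.

Suppose that $b\neq0$, and take the last such $s$. Then $y_b=e^{s/2}b$ satisfies
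$e^{-1/2}<|y_b|\leq1$, and $\|v-h_AI_1\|=o(1/s)$. The function $w_b-\varphi_0$ is even in
the variable $z'=y'+y_b$, while the odd part of $h_A$ is $-2Ay_b\cdot z'$. Integrating $v$
against $z'\eta_0(|(z',y_n)|)$, we get $Ay_b=o(1/s)$. This contradicts
$sA=-\lambda\Id+o(1)$. So $b=0$ for large $j$.
\end{proof}

\begin{rem}
Letting $s\to\infty$ in \eqref{D}, we see that this solution satisfies
\[
 v=-\lambda s^{-1}\big(|y'|^2-2(n-1)\big)I_1+o(s^{-1})\ \text{ in }L^2_\rho,\qquad
 \lambda=\frac{1+\sqrt{1-\mu/\mu_*}}{2c_1}.
\]
For $\mu=0$ this is the behavior found in {\rm\cite{H}}.
\end{rem}

\subsection{Proof of Proposition \ref{red}}

In the flattened variables, $\nabla u$ becomes
$(\nabla'\tilde u-\pa_n\tilde u\,\nabla g,\ \pa_n\tilde u)$, and the surface element is
$(1+|\nabla g|^2)^{1/2}dx'$. Below, $\nabla g$ is evaluated at $x'=b+e^{-s/2}y'$. On the
support of $\eta$ we have $|x'|\leq3\hat se^{-\hat s/2}$, and hence
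$|\nabla g|\leq C\hat s^{-2}$. Testing the equation of $w_b$ with $\eta\phi\rho$, we get
\begin{equation}\label{veq}
 (\pa_sv,\phi)+\mathfrak a(v,\phi)
 =\int_{\pa K}\vartheta v\phi\rho+\int_K\eta\varphi_0'\,\nabla g\cdot\nabla'(\phi\rho)
 +O\big(\hat s^{-2}\|v\|_1+\hat s^{-4}\big)\|\phi\|_1 .
\end{equation}
Terms with derivatives of $\eta$ are $O(e^{-s^2/16})\|\phi\|_1$ by (H), and are included
in the error. Since the error consists of integrals, its bound also holds with $\jy v$
and $\phi/\jy$ in place of $v$ and $\phi$.

\emph{Step 1: proof of \eqref{slave}.} We have $|\vartheta|\leq C|w_b-B|\leq o(1)\jy$. By
\eqref{trace}, the right-hand side of \eqref{veq} is $o(1)\Sigma^{1/2}\|\phi\|_1$, where
\[
 \Sigma=X^2+\cN^2+Z_1^2,\qquad Z_1=\|v_{\sf s}\|_1 .
\]
Hence, for some $\sigma>0$ and a constant $\theta=o(1)$,
\begin{equation}\label{modes}
\begin{gathered}
 (X^2)'\geq X^2-\theta\Sigma,\qquad (Z^2)'\leq-2\sigma Z_1^2+\theta\Sigma,\\
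 |(\cN^2)'|\leq\theta\Sigma,\qquad |A'|\leq\theta\Sigma^{1/2}.
\end{gathered}
\end{equation}
The function $F_1=X^2-\sqrt\theta\,(\cN^2+Z^2)$ satisfies
$F_1'\geq\frac12X^2-3\theta\cN^2\geq\frac12F_1$. It is bounded, so $F_1\leq0$. In
particular $\Sigma\leq2(\cN^2+Z_1^2)$. Then $F_2=Z^2-\sqrt\theta\,\cN^2$ satisfies
$F_2'\leq-\sigma Z^2+4\theta\cN^2\leq-\sigma F_2$. This proves \eqref{slave}.

\emph{Step 2: estimates on unit intervals.} Now let $Z\leq\delta\cN$. By \eqref{modes},
$(\cN^2+Z^2)'\leq4\theta\cN^2$, so $\cN\leq2\cN(s)$ on $[s,s+1]$. The inequality for $Z^2$
then gives $\int_s^{s+1}Z_1^2=o(1)\cN(s)^2$, and the one for $A'$ gives
$|A(\tau)-A(s)|=o(1)\cN(s)$. Consequently $\cN(\tau)=(1+o(1))\cN(s)$ and
\begin{equation}\label{near}
 \int_s^{s+1}\|v(\tau)-h_{A(s)}I_1\|_1^2\,d\tau=o(1)\cN(s)^2 .
\end{equation}
Next take $\phi=\jy^2v$ in \eqref{veq}. Since $\vartheta$ is bounded, \eqref{trace} gives
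\[
 \big(\|\jy v\|^2\big)'+\|\jy v\|_1^2\leq C\|\jy v\|^2+C\hat s^{-4}\leq C\|v\|_1^2+C\hat s^{-4}.
\]
If $s\geq s_0+1$, then by \eqref{near} and \eqref{trace} there is a time in $[s-1,s]$ at
which $\|\jy v\|\leq C\cN(s)$. Integrating from that time, we obtain
\begin{equation}\label{wt}
 \int_s^{s+1}\|\jy v\|_1^2\,d\tau\leq C\cN(s)^2 .
\end{equation}

\emph{Step 3: proof of \eqref{Ric}.} Let $e^{s/2}|b|\leq1$, so that $\hat s=s$. We take
$\phi=h_SI_1$ in \eqref{veq}, with $S$ a symmetric matrix of norm one, and integrate over
$[s,s+1]$. Let $\mathbb E$ denote the mean with respect to $e^{-|y'|^2/4}dy'$. We divide the
equation by the mass of this measure, and use
\begin{gather*}
 \mathbb E[h_Ah_S]=8\tr(AS),\qquad \mathbb E[h_A^2h_S]=64\tr(A^2S),\\
 \mathbb E\Big[\frac{y'}{|y'|}\cdot\Big(\nabla'h_S-\frac{y'}2h_S\Big)\Big]
 =\frac{\mathbb E|y'|}{n-1}\tr S=\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\tr S .
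\end{gather*}
The left-hand side becomes $8J_0\tr\big((A(s+1)-A(s))S\big)$.

Where $\eta=1$ we have $\vartheta v=\frac12q(q-1)B^{q-2}v^2+O(|v|^3)$, and the rest of
the boundary contributes $O(e^{-s^2/16})$. With $v_0=h_{A(s)}I_1$, \eqref{trace} gives
\[
 \int_{\pa K}|v|^3\jy^2\rho\leq o(1)\|\jy v\|_1^2,\qquad
 \int_{\pa K}|v^2-v_0^2|\jy^2\rho\leq C\|v-v_0\|_1\|\jy(v+v_0)\|_1 .
\]
By \eqref{near} and \eqref{wt}, the first term on the right of \eqref{veq} contributes
\[
 32q(q-1)B^{q-2}\tr(A(s)^2S)+o(1)\cN(s)^2 .
\]

For the second term, let $\tau\in[s,s+1]$ and $z'=y'+e^{\tau/2}b$. Then
$\log|x'|=-\tau/2+\log|z'|$. So $s^2\eta\nabla g$ is bounded, and it equals
$-4\mu z'/|z'|+o(1)$ locally uniformly in $\{z'\neq0\}$. Replacing $z'$ by $y'$ amounts to
a translation of the test function, and changes the integral by $O(e^{s/2}|b|s^{-2})$.
This term therefore contributes
\[
 s^{-2}\Big\{4\mu J_1\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\tr S+o(1)+O(e^{s/2}|b|)\Big\}.
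\]
The last term of \eqref{veq} contributes $o(1)\cN(s)^2$. Dividing by $8J_0$, we obtain
\eqref{Ric}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

\subsection{Blow-up rate}

Let $u$ be a solution on $[-4,0)$ in a domain with $r_0\geq1$. For $b\in\R^n$ and
$\phi=e^{-|x-b|}$, put
\[
 I=\int_\Omega u^2\phi,\quad D=\int_\Omega|\nabla u|^2\phi,\quad
 S=\int_\Omega(\pa_tu)^2\phi,\quad N=\int_{\pa\Omega}|u|^{q+1}\phi,\quad
 E=\frac D2-\frac N{q+1}.
\]
Since $|\nabla\phi|\leq\phi$, we have $|I'|\leq2\sqrt{IS}$ and
\begin{equation}\label{A1}
 E'\leq-S+\sqrt{SD},\qquad
 \frac{I'}2\geq-D+N-\sqrt{ID}\geq-(q+1)E+\frac{q-1}4D-\frac I{q-1}.
\end{equation}
Hence, with positive constants $k_i=k_i(q)$ and for any $\ep>0$,
\begin{equation}\label{A2}
 D\leq k_1E+k_2I'+k_3I,\qquad E'\leq-(1-\ep)S+C_\ep(E_++I).
\end{equation}

\begin{lem}\label{LA1}
For $\tau\in(0,1]$ and $t_1\in(-4,-3)$,
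\[
 \sup_{[t_1,-\tau]}I+\int_{t_1}^{-\tau}(S+D+N)\,dt\leq C(q,\tau)\,(I+D)(t_1).
\]
\end{lem}

\begin{proof}
We first show that $E\geq-\Lambda I$ for $t\leq-\tau$, with $\Lambda=\Lambda(q,\tau)$, by
the concavity method of \cite{LP}. Choose $\ep$ so small that
$1+\delta:=(1-\ep)(1-2\ep)(q+1)/2>1$. Suppose that $-E>\Lambda I$ at some time, with
$\Lambda$ large. As long as this holds, \eqref{A1} gives $I'\geq2(q+1)(1-\ep)(-E)$, and so
$S\geq(I')^2/4I\geq\Lambda^2I$. Then \eqref{A2} gives
\[
 (-E)'\geq(1-2\ep)S\geq(1+\delta)(-E)I'/I .
\]
Thus $h=-E/I$ satisfies $h'\geq2\delta h^2$. It becomes infinite within time
$1/(2\delta\Lambda)<\tau$, which is impossible.

Now $F=E+(\Lambda+1)I$ satisfies $F\geq\max\{I,E_+\}$, and $F'\leq-S/4+CF$ by \eqref{A2}.
This bounds $F$ and $\int S$. The bounds for $D$ and $N$ follow from \eqref{A2} and
$N=(q+1)(D/2-E)$.
\end{proof}

We iterate the scale invariant quantity
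\[
 \Xi(R)=R^{\gamma-2}\sup_{b}\int_{-4R^2}^{-3R^2}\!\int_\Omega
 \big(|\nabla u|^2+R^{-2}u^2\big)e^{-|x-b|/R}\,dx\,dt .
\]
For each $b$ we choose $t_1$ in Lemma \ref{LA1} such that $(I+D)(t_1)\leq\Xi(1)$.

\begin{lem}\label{LA2}
There are $\theta\in(0,\frac12)$ and $C_0$, depending on $n,q,L$, such that
$\Xi(\theta)\leq\frac12\Xi(1)+C_0$.
\end{lem}

\begin{proof}
Fix $\theta$, and suppose that $\Xi_j(\theta)>\frac12\Xi_j(1)+j$ for solutions $u_j$ in
domains $\Omega_j$. Lemma \ref{LA1} gives $\Xi_j(\theta)\leq C_\theta\Xi_j(1)$, so
$a_j:=\Xi_j(1)\to\infty$. After a translation, the center $b=0$ gives a value larger than
$a_j/2$ in the definition of $\Xi_j(\theta)$. Below, $C$ is independent of $\theta$.

On $[-3,-\theta^2]$, Lemma \ref{LA1} bounds $z_j=u_j/\sqrt{a_j}$ in
$H^1_{x,t}\cap L^\infty_tL^2_x$, uniformly on unit balls. The traces of $z_j$ tend to zero
in $L^{q+1}_{\loc}$, because $q>1$. Along a subsequence, $\Omega_j$ converges locally to a
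Lipschitz open set. The functions $z_j$, extended by zero, converge in $L^2_{\loc}$ to a
function $z$ which is caloric in that set and has zero boundary values. Thus $|z|$ is
subcaloric in $\R^n$, and $\bar I=\int z^2\phi$ satisfies $\bar I'\leq\bar I/2$. Lemma
\ref{LA1} with $\tau=1$ gives $\bar I\leq C$ on $[-3,-1]$, for every $b$. So
$\bar I\leq C$ on $[-3,-\theta^2]$, and $|z|\leq C$ for $t\geq-2$.

Take $b=0$. The functions $I_j/a_j$ are equicontinuous, since $|I'|\leq2\sqrt{IS}$. They
therefore converge uniformly to $\bar I$, and $I_j\leq Ca_j$ on $[t_1,-\theta^2]$ for
large $j$. By \eqref{A1} we have $E'\leq D/4$. With \eqref{A2}, this shows that
$Y=E-k_2I/4$ satisfies $Y'\leq k_1Y/4+CI$. Hence $E_j\leq Ca_j$. Integrating the first
inequality of \eqref{A2}, we get
\[
 \limsup_{j\to\infty}\frac1{a_j}\int_{-4\theta^2}^{-3\theta^2}D_j\,dt
 \leq C\theta^2+k_2\big(\bar I(-3\theta^2)-\bar I(-4\theta^2)\big)\leq C\theta^2 .
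\]
Also $\theta^{-2}\int_{-4\theta^2}^{-3\theta^2}\!\int z^2e^{-|x|/\theta}\leq C\theta^n$.
Therefore $\frac12\leq C\theta^{\gamma-2}(\theta^2+\theta^n)\leq C\theta^\gamma$. Since
$\gamma>0$, this is false for small $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{rate}}]
By scaling, let $T=1$. Take $t_0\in[\frac12,1]$ as the origin of time in the definition of
$\Xi$. Then $\Xi(\sqrt{t_0}/2)$ involves only times in $(0,\frac14)$, so it is bounded in
terms of $M_0$ by Caccioppoli's inequality. We iterate Lemma \ref{LA2}, and apply Lemma
\ref{LA1} with $\tau=\theta^2$ at each scale. For all $b$ and $R\leq\frac13$ this gives
\begin{equation}\label{A3}
 \int_{t_0-3R^2}^{t_0-R^2}\int_{\Omega\cap B_R(b)}
 \big((\pa_tu)^2+R^{-2}|\nabla u|^2+R^{-4}u^2\big)\leq CR^{-\gamma}.
\end{equation}

If the proposition fails, there are solutions $u_j$ and points $(x_j,t_j)$ such that
\[
 M_j:=|u_j(x_j,t_j)|\geq\tfrac12\sup_{t\leq t_j}\|u_j(t)\|_\infty,\qquad
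 M_j(1-t_j)^m\to\infty .
\]
Put $r_j=M_j^{-1/2m}$. Then $t_j>\frac12$ and $r_j^2=o(1-t_j)$. By (S2), the functions
$r_j^{2m}u_j(x_j+r_jx,t_j+r_j^2t)$ subconverge for $t\leq0$ to a function $v$ with
$|v(0,0)|=1$, on a Lipschitz epigraph or on $\R^n$. We use \eqref{A3} with radius $Rr_j$
and $t_0=t_j+R^2r_j^2$. It gives, for every $R>0$,
\[
 \int_{-2R^2}^0\int_{B_R}\big((\pa_tv)^2+R^{-2}|\nabla v|^2+R^{-4}v^2\big)\leq CR^{-\gamma}.
\]
Letting $R\to\infty$, we find successively that $\pa_tv=0$, $\nabla v=0$ and $v=0$. This
is a contradiction.
\end{proof}

\subsection{Nondegeneracy}

\begin{proof}[Proof of Lemma {\rm\ref{nondeg}}]
Normalize $T=0$, $t_0=-1$ and $b=0$, and put $\ep=\cM_0(-1)$. By (S1), for $t\leq1$ and
$0\leq k\leq q$,
\[
 \int_\Omega G(x,\xi,t)e^{k|\xi|}d\xi+t^{1/2}\int_{\pa\Omega}G(x,\xi,t)e^{k|\xi|}dS\leq Ce^{k|x|}.
\]
We have $|u|^{q-1}\leq M^{q-1}(-t)^{-1/2}$. So \eqref{rep} shows that
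$\sup_x|u|e^{-|x|}$ grows at most by a fixed factor on each interval $[t',(1-c_0)t']$, if
$c_0=c_0(M)$ is small. Hence, for some $l=l(M)$,
\begin{equation}\label{A4}
 |u(x,t)|\leq C\ep(-t)^{-l}e^{|x|}.
\end{equation}
Inserting this in \eqref{rep}, we get $|u(x,t)|\leq C\ep+C\ep^q(-t)^{-ql}$ for $|x|\leq1$.
We use this bound for $|x|\leq1$ and \eqref{A4} for $|x|\geq1$. For $r\in(0,1)$ this gives
\[
 \cM_0(-r^2)\leq C\ep\big(r^{2m}+\ep^{q-1}r^{2m-2ql}+r^{2m-2l}e^{-1/r}\big).
\]
The right-hand side is at most $\ep/2$ if first $r$ and then $\ep$ is small. We iterate,
using \eqref{A4} at intermediate times, and obtain $\cM_0(t)\leq C\ep(-t)^\delta$ for some
$\delta\in(0,m)$. This proves the first assertion.

For $|b|\leq1$ we have $\cM_b(-1)\leq e\ep$, so the same argument applies with center $b$.
Thus $|u|\leq C(-t)^{-\beta}$ in $B_1$, with $\beta=m-\delta$. Apply \eqref{rep} in a
slightly smaller ball. The part of the boundary outside $B_1$ gives a bounded
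contribution, by \eqref{typeI} and the Gaussian bound. So in the smaller ball $\beta$ may be
replaced by any $\beta'\geq0$ with
\[
 \beta'>q\beta-\tfrac12=\beta-(q-1)(m-\beta).
\]
After finitely many steps we reach $\beta=0$ in $B_{1/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
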